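\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf C}\newcommand{\R}{\mathbf R}\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}\newcommand{\h}{\mathbf H}\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}\newcommand{\fan}{\mathbf F}\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\epsilon}\newcommand{\wt}{\widetilde}\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Finite crossings and removability of the SLE fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fan$ be the fan of flow lines of a Gaussian free field, with $\kappa\in(0,4)$ and any admissible range of angles. Doherty, Kavvadias and Miller showed that the adjacency graph of its complementary components is connected, and conjectured that $\fan$ is conformally removable. We prove that any two points off $\fan$ are joined by a path which meets $\fan$ finitely many times and has length arbitrarily close to their Euclidean distance. The crossings can be placed outside any given set of dimension less than $1+\kappa/8$. We also prove a version in which length is replaced by an arbitrary $L^1$ weight. It follows that $\fan$ is removable for continuous $W^{1,p}$ functions for every $p\in[1,\infty]$. In particular, the conjecture holds.
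\end{abstract}
\maketitle

\section{Introduction}

For $\kappa\in(0,4)$, the Schramm--Loewner evolution $\SLE_\kappa$ is a conformally invariant random simple curve of dimension $d=1+\kappa/8$ \cite{RS,Bef}. Curves of this type can be realized together as the flow lines of the formal vector fields $e^{i(h/\chi+\theta)}$, where $h$ is a Gaussian free field (GFF) and $\theta$ is an angle \cite{IG1,IG4}. We fix $\kappa\in(0,4)$ throughout, and put $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$.

Let $h$ be a GFF on $\h$ with boundary values $-a$ on $\R_-$ and $b$ on $\R_+$, and suppose that
\[ -(\lambda+b)/\chi\le\theta_1<\theta_2\le(a+\lambda)/\chi. \]
Write $\eta_\theta$ for the flow line of angle $\theta$ from $0$ to $\infty$. The \emph{fan} $\fan=\fan(\theta_1,\theta_2)$ is the closure of $\bigcup_{\theta\in\Theta_0}\eta_\theta$, where $\Theta_0$ is a fixed countable dense subset of $(\theta_1,\theta_2)$. It has dimension $d$ \cite{Mil}. Two components of $\h\setminus\fan$ are \emph{adjacent} if their boundaries meet. The main theorem of Doherty, Kavvadias and Miller \cite{DKM} is that the resulting graph is a.s.\ connected. We show that the connections can be made locally, at no cost in length, and through large sets of common boundary points.

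\begin{theorem}\label{thm:paths}
The following holds a.s. Let $O\subseteq\h$ be a domain, $x,y\in O\setminus\fan$, $\delta>0$, and let $S\subseteq\C$ satisfy $\dim_H S<d$. Then there is a path in $O$ from $x$ to $y$ which meets $\fan$ at finitely many times, avoids $\fan\cap S$, and has length at most $\delta$ plus the inner distance from $x$ to $y$ in $O$.

In particular, for each $s<d$ the adjacency graph stays connected after all edges $\{U,V\}$ with $\dim_H(\partial U\cap\partial V)<s$ are deleted.
\end{theorem}

The example $S=\fan$ shows that the bound on $\dim_H S$ is optimal.

One reason to study adjacency is its link with removability. A closed set $X\subseteq\C$ is \emph{conformally removable} if every homeomorphism of $\C$ which is conformal off $X$ is conformal everywhere. This property gives uniqueness in conformal welding \cite{DMS}. The set $X$ is \emph{$W^{1,p}$-removable} if, for every open $O\subseteq\C$, every continuous function on $O$ which lies in $W^{1,p}(O\setminus X)$ lies in $W^{1,p}(O)$. For sets of zero area this becomes stronger as $p$ decreases, and $p=2$ implies conformal removability.

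The $\SLE_\kappa$ curves are conformally removable for $\kappa<4$ \cite{JS,RS} and for $\kappa=4$ \cite{KMS1}. For $\kappa'\in(4,8)$, the range of $\SLE_{\kappa'}$ is conformally removable when its adjacency graph is connected \cite{KMS2}, which is the case for $\kappa'$ near $4$ \cite{GP}. It is not removable for $\kappa'$ near $8$ \cite{LZ}. Connectivity alone does not imply removability, as the Sierpi\'nski gasket shows \cite{N2}. Nor does it suffice to be a random simple curve: the Brownian graph is not $W^{1,p}$-removable for any finite $p$ \cite{DM}, and is not conformally removable \cite{Liu}. In \cite[Section~1]{DKM} it is conjectured that the fan is conformally removable. We prove this in a stronger form.

\begin{theorem}\label{thm:rem}
Almost surely, $\fan$ is $W^{1,p}$-removable for every $p\in[1,\infty]$ and is conformally removable. The same is true of the closure of any fixed countable family of flow lines of $h$ which start from points of $\R$ and have angles in a bounded set.
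\end{theorem}

We are not aware of an earlier proof of the case $p=1$ even for a single $\SLE_\kappa$ curve.

Both theorems come from a weighted crossing property. A \emph{weight} is an integrable Borel function $g\colon\h\to[0,\infty]$. Paths will be rectifiable, and $\int_\gamma g$ is the integral with respect to arc length. A \emph{$(g,\delta)$-detour} of $\gamma$ is obtained by replacing finitely many subpaths of $\gamma$ with paths that have the same endpoints, stay within distance $\delta$ of $\gamma$, and have total $g$-integral less than $\delta$.

\begin{definition}
A relatively closed set $X\subseteq\h$ is \emph{crossable away from $S$} if it has zero area and for every weight $g$ there is a weight $g_0$ with the following property. If $\gamma$ is a path in $\h$ with endpoints off $X$ and $\int_\gamma g_0<\infty$, then for every $\delta>0$ it has a $(g,\delta)$-detour which meets $X$ at finitely many times and avoids $X\cap S$. We call $g_0$ an \emph{exceptional weight} for $(X,g)$.
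\end{definition}

The paths with $\int_\gamma g_0=\infty$ form a family of zero $1$-modulus in the sense of Fuglede \cite{Fug}.

\begin{theorem}\label{thm:main}
Almost surely, $\fan\cap\h$ is crossable away from every set $S$ with $\dim_HS<d$.
\end{theorem}

Several ideas in the proof are borrowed. Proving removability by surrounding every point with loops at many scales is the method of \cite{KMS1,KMS2}. Perturbing paths so that they meet a set rarely is the idea behind Ntalampekos's detour sets and CNED sets \cite{N1,N3,N4}. The unweighted property is the finite permeability of Leobacher and Steinicke \cite{LS}. Trapping all flow lines with angles in a short interval between finitely many pairs of flow lines is the strategy of \cite{DKM}. We use their Proposition~3.3, but not their main theorems.

The main new point is that two flow lines of nearly equal angle touch on a set of dimension greater than one, most of which lies away from the thin necks of both curves. This allows a random path with \emph{bounded} occupation density to pass between the two curves at a single point. A covering argument which averages over scales then gives the weighted estimate with no loss.

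\subsection*{Outline}
Section~\ref{sec:prelim} collects known results. Section~\ref{sec:det} gives a deterministic criterion for crossability. Section~\ref{sec:contact} studies the contact points of two flow lines. In Section~\ref{sec:annuli} we verify the criterion for a short interval of angles, and in Section~\ref{sec:end} we deduce the theorems.

\section{Preliminaries}\label{sec:prelim}

We write $A(z;r,R)=\{w:r<|w-z|<R\}$. The \emph{chord} of an arc is the distance between its endpoints. Constants $C,c$ may change from line to line. Classical facts about conformal maps and plane topology can be found in \cite{Pom}.

\subsection{Schramm--Loewner evolution}
Let $\eta$ be a chordal $\SLE_\kappa$ in $\h$, parameterized by capacity. By \cite{Bef}, \cite{AK} and \cite{FL} respectively,
\begin{align}
\p[\eta\cap B(z,r)\ne\emptyset]&\le Cr^{2-d}\quad\text{for $z$ in a compact subset of $\h$},\label{eq:bulk}\\
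\p[\eta\cap B(x,r)\ne\emptyset]&\le C(r/|x|)^{8/\kappa-1}\quad\text{for }x\in\R\setminus\{0\},\label{eq:bdy}\\
\p[\eta\text{ returns to }B(0,r)\text{ after leaving }B(0,1)]&\le Cr^{8/\kappa-1}.\label{eq:escape}
\end{align}
For some $\alpha>0$, the $\alpha$-H\"older norm of $\eta|_{[0,1]}$ has finite mean \cite[Corollary~1.2]{FT}.

Let $\psi_t\colon\h\setminus\eta([0,t])\to\h$ be the centered Loewner map, and let $y=\im\psi_t(z)$. Loewner's equation gives $|\psi_t'(z)|\le\im z/y$ and $(\im z)^2\le y^2+4t$. Koebe's theorem then gives
\begin{equation}\label{eq:koebe}
\dist(z,\eta([0,t]))\ge \frac{y^2}{2\sqrt{y^2+4t}}.
\end{equation}

\subsection{The Gaussian free field}\label{subsec:gff}
A whole-plane GFF modulo $2\pi\chi$ can be written as $h^\circ+U$. Here $h^\circ$ is a normalized whole-plane GFF and $U$ is an independent uniform element of $\R/2\pi\chi\Z$. On compact subsets of a domain, and modulo $2\pi\chi$, its law is equivalent to that of a GFF in the domain.

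Let $\mathfrak h$ be the harmonic extension to $B(z,r)$ of the field outside this ball. Call the ball \emph{$L$-flat} if $|\mathfrak h-\mathfrak h(z)|\le L$ on $B(z,15r/16)$. By \cite[Proposition~4.3]{MQ}, for all $u>0$ and $v\in(0,1)$ there are $L,C$ such that, for the whole-plane GFF and all $J$,
\begin{equation}\label{eq:flat}
\p\big[\#\{1\le j\le J: B(z,2^{-j})\text{ is $L$-flat}\}\le vJ\big]\le Ce^{-uJ}.
\end{equation}

\subsection{Imaginary geometry}
Let $\eta_z^\theta$ be the flow line of angle $\theta$ from an interior point $z$. It is the flow line of angle $0$ of $h+\theta\chi$. Stopped on leaving an open set, it is a function of the field in that set modulo $2\pi\chi$ \cite[Theorems~1.1, 1.2]{IG4}.

In (I1)--(I4), $h$ is a whole-plane GFF modulo $2\pi\chi$. Flow lines are parameterized by logarithmic capacity, and are continuous maps from $[-\infty,\infty]$ to the sphere. Each statement holds a.s.\ for any fixed countable set of starting points and angles.

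\step{(I1) Chains} \cite[Sections~2.1 and 3, Theorems~1.11, 1.12]{IG4}. View $\C$ as the universal cover of $\C\setminus\{z\}$ through $w\mapsto z+e^w$. The flow lines from $z$ lift to simple curves $\wt\eta_z^\theta$, $\theta\in\R$, and $\wt\eta_z^\beta$ stays weakly to the left of $\wt\eta_z^\alpha$ when $\alpha<\beta$. Let $\wt K_z[\alpha,\beta]$ be the closed region between these two curves. The \emph{chain} $K_z[\alpha,\beta]$ is its projection together with $z$, and is a closed set.

Suppose that $\beta-\alpha$ is small. The common points of the two lifts are called \emph{pinch points}. The Jordan domains enclosed between consecutive pinch points are called \emph{beads}, and we identify them with their projections. Condition on $\eta_z^\alpha$ and $\eta_z^\beta$, and map a bead $P$ to $\h$ with its first and last points going to $0$ and $\infty$. The field in $P$ becomes a GFF with boundary values
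\begin{equation}\label{eq:bead}
\lambda-\beta\chi\text{ on }\R_-,\qquad-\lambda-\alpha\chi\text{ on }\R_+.
\end{equation}
For $\theta\in(\alpha,\beta)$, the curve $\eta_z^\theta$ runs through the beads in order, and its part in $P$ is the flow line of this field from $0$. That part is therefore determined by $P$, its two marked points, and $h|_P$.

\step{(I2) Merging} \cite[Theorems~1.7, 1.9, 1.11]{IG4}. Flow lines of the same angle merge. Apart from the resulting common tails, two flow lines with the same angle or the same starting point share no arc. No flow line traces an arc twice.

\step{(I3) Space-filling curves} \cite[Section~4]{IG4}, \cite[Section~1.4]{DMS}. For each $\theta$ there is a continuous space-filling curve, indexed by $\R$ and tending to $\infty$ at both ends, with the following properties. It visits each $z\in\Q^2$ once, and the times of these visits are dense. The sets visited after and before $z$ are $K_z[\theta,\theta+\pi]$ and $K_z[\theta+\pi,\theta+2\pi]$. Let $C^\theta(z,z')$ be the compact set visited between $z$ and $z'$. Its boundary consists of four arcs: $\eta_z^\theta$ and $\eta_{z'}^\theta$ until they merge, and $\eta_z^{\theta+\pi}$ and $\eta_{z'}^{\theta+\pi}$ until they merge.

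\step{(I4) Beads are small.} Fix a bounded open $D\ni z$ and $\delta>0$. By \cite[Proposition~3.3]{DKM}, the following has probability tending to $1$ as $\beta-\alpha\to0$. Every point visited by $\eta_z^\alpha$ until it leaves $D$ lies between two pinch points, such that all points of the arc of $\eta_z^\alpha$ joining them are within $\delta$ of all points of the corresponding arc of $\eta_z^\beta$. Since flow lines are transient, the largest spherical diameter of a bead of $K_z[\alpha,\beta]$ tends to $0$ in probability.

\step{(I5) Contact dimension} \cite[Theorem~1.5]{MW}. Consider two flow lines from $0$ of a GFF on $\h$ with piecewise constant boundary values, whose angles differ by $\Delta\in(0,\pi\kappa/(4-\kappa))$. On the event that they meet in $\h$, their intersection in $\h$ a.s.\ has dimension
\[ D(\Delta)=d-\frac{x(x+4)}{2\kappa},\qquad x=\frac{\Delta\chi}{\lambda}. \]
Thus $D(\Delta)<d$, and $D(\Delta)\to d$ as $\Delta\to0$.

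We also need the standard fact that flow lines from the boundary are covered by flow lines from the interior.

\begin{lemma}\label{lem:cover}
Let $\eta$ be a flow line of angle $\theta$ of a GFF on $\h$, started from $\R$. Almost surely, whenever $\eta(t)\in\h$ and $\delta>0$, there is $w\in\Q^2$ such that $\eta_w^\theta$ stays in $B(\eta(t),\delta)$ until it merges into $\eta$ at a point $\eta(t')$ with $|t'-t|<\delta$.
\end{lemma}
\begin{proof}
We may take $t$ rational. Condition on $\eta$, and map the component to the left of $\eta(t)$ onto $\h$, with $\eta(t)$ going to $0$. The transformed field has constant boundary values near $0$. Choose $w_k\in\Q^2$ whose image is within $2^{-k-2}$ of $i2^{-k}$. Let $E_k$ be the event that the image of $\eta_{w_k}^\theta$ hits $\R$ with height difference zero before leaving $B(0,2^{2-k})$. By \cite[Lemma~3.9]{IG4}, scaling and translation, $\liminf_k\p[E_k\mid\eta]>0$. The germ $\sigma$-algebra of the field at $0$ is trivial, so infinitely many $E_k$ occur. On $E_k$ the two flow lines merge, by \cite[Theorem~1.7]{IG4}.
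\end{proof}

\subsection{Random paths}
A random path $\gamma$ is \emph{diffuse} if there is $M<\infty$ such that $\E\int_\gamma g\le M\int_\C g$ for all Borel $g\ge0$. This property is preserved by concatenation and by bi-Lipschitz maps.

\begin{lemma}\label{lem:join}
Let $Y,Y'$ be random points with bounded densities, taking values in a compact subset of a domain $V$. On an extension of the probability space there is a diffuse path in $V$ from $Y$ to $Y'$.
\end{lemma}
\begin{proof}
Cover the compact set by finitely many discs in $V$ with connected union. Choose a chain of at least two of these discs leading from $Y$ to $Y'$. Take independent uniform points in the overlaps and join consecutive points by segments. If $Y_1,Y_2$ are independent with densities at most $m$, then $(1-t)Y_1+tY_2$ has density at most $4m$ for all $t\in[0,1]$. Summing over the finitely many possible chains proves the lemma.
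\end{proof}

\section{A criterion for crossability}\label{sec:det}

\subsection{Main statements}
Fix $\sigma\in(1,2)$ and $M<\infty$, and put $r_k=8^{-k}$.

\begin{definition}\label{def:good}
The ball $B(z,r)$ is \emph{$(\sigma,M)$-good} for a closed set $X$ if there is a random loop $\ell$ in $A(z;2r,3r)$ which winds once around $z$, a.s.\ meets $X$ at finitely many times, and satisfies
\[
\E\int_\ell g\le\frac Mr\int_{B(z,3r)}g,\qquad \E\,\#\big(\ell\cap X\cap B(x,\rho)\big)\le M(\rho/r)^\sigma
\]
for all Borel $g\ge0$ and all balls $B(x,\rho)$.
\end{definition}

This depends only on $X\cap A(z;2r,3r)$ and passes to subsets of $X$. The second bound implies that $\ell$ a.s.\ avoids $X\cap S$ whenever $\mathcal H^\sigma(S)=0$. The collection of $X$ for which a given ball is good is the projection of a Borel set of pairs ($X$, law of $\ell$). It is therefore universally measurable.

\begin{proposition}\label{prop:criterion}
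Let $X\subseteq\h$ be relatively closed. Suppose that for each compact $K\subseteq\h$ the following holds for all large $N$: for every $x\in K$, there are at least $N/2$ integers $k\in(N,2N]$ such that $x\in B(z,r_k/2)$ for some $(\sigma,M)$-good ball $B(z,r_k)$. Then $X$ is crossable away from every $S$ with $\mathcal H^\sigma(S)=0$.
\end{proposition}

\begin{proposition}\label{prop:sobolev}
Let $X$ be crossable away from $\emptyset$ and let $O\subseteq\h$ be open. If $f$ is continuous on $O$ and lies in $W^{1,1}(O\setminus X)$, then $f\in W^{1,1}(O)$.
\end{proposition}

\subsection{Proofs}
\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
\step{Step 1. Zero area.} The loop of a good ball has length at least $4\pi r$ and spends no length in $X$. Taking $g=\mathbf 1_{X^c}$ shows that $B(z,3r)\setminus X$ has area at least $4\pi r^2/M$. So $X$ has no Lebesgue density points.

\step{Step 2. The exceptional weight.} Fix $g$, $S$ and a compact $K\subseteq\h$. For each $k\in(N,2N]$, consider the good balls of radius $r_k$ that meet $X\cap K$, and keep a maximal subfamily with $r_k/2$-separated centers. Let $\mathcal B_N$ be the family of all balls kept. Each point of $X\cap K$ lies in at least $N/2$ of them. At each scale the balls $3B$ have bounded overlap.

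For $B\in\mathcal B_N$ of radius $r_B$, fix a realization $\ell_B$ of its loop which meets $X$ at finitely many times, avoids $X\cap S$, and satisfies
\[ c_B:=\int_{\ell_B}g\le\frac M{r_B}\int_{3B}g. \]
Put
\[ G_N=\frac1N\sum_{B\in\mathcal B_N}\frac{c_B}{r_B}\,\mathbf 1_{2B}. \]
Then
\[ \int G_N\le \frac{4\pi M}{N}\sum_{B\in\mathcal B_N}\int_{3B}g\le CM\int_{\{\dist(\cdot,X\cap K)\le 4r_N\}}g, \]
which tends to $0$ by Step 1. Choose $N_j\to\infty$ so that $g_K=\sum_jG_{N_j}$ is integrable. Let $g_0$ be an integrable combination, with positive coefficients, of the functions $g_K$ along an exhaustion of $\h$. If $\int_\gamma g_0<\infty$ and $\gamma\subseteq K$ for a set $K$ of the exhaustion, then $\int_\gamma G_{N_j}\to0$.

\step{Step 3. A cheap cover.} Let $\gamma$ be such a path, with endpoints off $X$, and let $N=N_j$ be large. The endpoints then lie outside all the balls $3B$. To each $B\in\mathcal B_N$ attach those components of $\gamma^{-1}(2B)$ that meet $\gamma^{-1}(B)$, and give each of these intervals the cost $c_B$. On each such interval $\gamma$ has length at least $r_B$. So there are finitely many intervals, and their total cost is at most $N\int_\gamma G_N$. Each time in $\gamma^{-1}(X)$ belongs to at least $N/2$ of them.

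A minimal cover of a subset of $\R$ by intervals has multiplicity at most $2$. By repeatedly removing a minimal cover, we find at least $N/4$ disjoint subfamilies which each cover $\gamma^{-1}(X)$. One of these has cost at most $4\int_\gamma G_N$. Let $\mathcal B$ be the corresponding set of balls.

\step{Step 4. The detour.} For $B\in\mathcal B$, let $H_B$ be the union of $\ell_B$ and the bounded components of its complement. Then $2B\subseteq H_B\subseteq3B$ and $\partial H_B\subseteq\ell_B$. Keep only the sets $H_B$ which are maximal under inclusion. If two of these intersect, then so do their loops.

Follow $\gamma$ until it hits $\bigcup H_B$. Then move along the loops of that component of $\bigcup H_B$, using each at most once, to the last point of $\gamma$ in the component. Continue along $\gamma$ and repeat. The new path meets $X$ only on the loops $\ell_B$. The inserted pieces lie within $6r_N$ of $\gamma$ and have total $g$-integral at most $4\int_\gamma G_N$. Let $j\to\infty$.
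\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sobolev}]
By Fuglede's theorem \cite{Fug}, there is a weight $g$ such that $|f(x)-f(y)|\le\int_\gamma g$ for every path $\gamma$ in $O\setminus X$ from $x$ to $y$. (Add to $|\nabla f|$ a weight with infinite integral on the paths for which the inequality fails.) By continuity, the inequality extends to paths in $O$ that meet $X$ at finitely many times.

Let $g_0$ be exceptional for $(X,g)$. On almost every horizontal or vertical line, $g+g_0$ is integrable and $X$ has measure zero. Let $[x,y]\subseteq O$ be a segment of such a line. If $x,y\notin X$, then taking detours and letting $\delta\to0$ gives $|f(x)-f(y)|\le\int_{[x,y]}g$. By continuity this holds for all $x,y$. So $f$ is absolutely continuous on almost every such line, with integrable partial derivatives.
\end{proof}

\section{Contact points of two flow lines}\label{sec:contact}

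\subsection{Main statement}
Let $\mu$ be a compactly supported probability measure on a simple curve $\Gamma$. We say that $\mu$ is \emph{$\sigma$-Frostman} if $\mu(B(x,\rho))\le C\rho^\sigma$ for all balls. We say that it satisfies the \emph{chord condition} on $\Gamma$ if, for each compact arc $\Gamma_0\subseteq\Gamma$, there is $C$ such that
\[ \mu(J)\le C\operatorname{chord}(J)\qquad\text{for all closed arcs }J\subseteq\Gamma_0. \]
Only short arcs near the support of $\mu$ matter here, since $\Gamma$ is simple. Both properties are therefore preserved by maps which are conformal near the support.

\begin{proposition}\label{prop:contact}
Fix $\sigma\in(1,d)$, and let $\eps>0$ be sufficiently small. Let $h$ be a GFF on $\h$ with boundary values \eqref{eq:bead}, where $\alpha=-\eps$ and $\beta=2\eps$. Then a.s.\ there is a $\sigma$-Frostman probability measure, supported on a compact subset of $\eta_0\cap\eta_\eps\cap\h$, which satisfies the chord condition on both $\eta_0$ and $\eta_\eps$.
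\end{proposition}

\subsection{Thin necks}
\begin{lemma}\label{lem:neck}
There is $c>0$ such that the following holds for each $L\ge1$. The probability that a chordal $\SLE_\kappa$ has an arc in $\{\im\le L\}$ with diameter at least $1/L$ and chord at most $\rho$ is $O(\rho^c)$.
\end{lemma}
\begin{proof}
We first show that, for some $c_1>0$,
\begin{equation}\label{eq:height}
\p[\inf\nolimits_{v\ge1}\im\eta(v)\le y]\le Cy^{c_1}.
\end{equation}
The curve has left $B(0,1)$ by time $1$, so \eqref{eq:escape} bounds the probability that it later visits $B(0,\sqrt y)$. For small $y$, the rest of the strip $\{\im\le y\}$ is covered by balls $B(jy,2y)$ with $|j|\ge y^{-1/2}/4$. The bounds \eqref{eq:bdy} for these balls sum to $O(y^{4/\kappa-1})$, because $\kappa<4$. This proves \eqref{eq:height}.

Let $T$ be large. Put $\tau=T^{-1/\alpha}$, where $\alpha$ is the H\"older exponent from Section~\ref{sec:prelim}, and put $y=T^{-m}$. Consider the following events.
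\begin{enumerate}[(i)]
\item $\im\eta(v)>L$ for all $v\ge T$.
\item Every arc of $\eta|_{[0,T]}$ of duration at most $2\tau$ has diameter less than $1/L$.
\item $\im\psi_{j\tau}(\eta(v))>y$ whenever $0\le j\le T/\tau$ and $v\ge(j+1)\tau$.
\end{enumerate}
By scaling and \eqref{eq:height}, (i) fails with probability $O(T^{-c_1/2})$. By scaling and the H\"older bound, (ii) fails with probability $O(T^{-1/2})$. By the Markov property and \eqref{eq:height}, (iii) fails with probability $O((T/\tau)(y/\sqrt\tau)^{c_1})$. We fix $m$ so that this is $O(1/T)$.

Suppose that (i)--(iii) hold, and let $\eta([s,t])\subseteq\{\im\le L\}$ have diameter at least $1/L$. Then $t\le T$ and $t-s>2\tau$, so $s\le j\tau\le t-\tau$ for some $j$. By \eqref{eq:koebe}, $|\eta(t)-\eta(s)|\ge T^{-2m-1/2}/5$. Choose $T$ so that the right side equals $2\rho$.
\end{proof}

Call a point $\eta(u)$ of a simple curve \emph{$m$-regular} if
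\begin{equation}\label{eq:regular}
|\eta(s)-\eta(u)|^\sigma\le m|\eta(s)-\eta(t)|\qquad\text{whenever }u-\tfrac1m<s\le u\le t<u+\tfrac1m.
\end{equation}
The set of such times $u$ is closed. Call the point \emph{irregular} if it is not $m$-regular for any integer $m$. Irregularity is invariant under reparameterization and under maps which are conformal near the point.

\begin{lemma}\label{lem:irregular}
There is $d'=d'(\sigma,\kappa)<d$ such that, for any $\SLE_\kappa(\rho^L;\rho^R)$ with $\rho^L,\rho^R>-2$, the irregular points in $\h$ a.s.\ have dimension at most $d'$.
\end{lemma}
\begin{proof}
First let $\eta$ be an ordinary $\SLE_\kappa$. For $R=2^{-k}$, call $z\in R\Z^2$ \emph{bad} if $\eta$ has an arc in $\overline B(z,2R)$ with diameter at least $R/2$ and chord at most $R^\sigma$. An irregular point lies on arbitrarily small arcs whose chord is less than the $\sigma$-th power of their diameter. So it is within $R$ of a bad point for infinitely many $R$.

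Let $z$ lie in a compact subset of $\h$, and let $\tau$ be the hitting time of $\overline B(z,4R)$. On $\{\tau<\infty\}$, the map $\psi_\tau/\im\psi_\tau(z)$ sends the future of $\eta$ to an $\SLE_\kappa$. By Koebe's distortion theorem, it multiplies distances in $\overline B(z,2R)$ by a factor comparable to $1/R$, and it maps this ball into $\{\im\le L\}$ for a universal $L$. Hence \eqref{eq:bulk} and Lemma~\ref{lem:neck} give
\[ \p[z\text{ is bad}]\le CR^{2-d}R^{c(\sigma-1)}. \]
The expected number of bad points in the compact set is $O(R^{-d+c(\sigma-1)})$. This proves the lemma for $\SLE_\kappa$.

For general weights, start at a rational time $q$ at which $\eta(q)\in\h$, and stop before a force point comes close to the driving function. By Girsanov's theorem, the image of this piece under $\psi_q$ is locally absolutely continuous with respect to $\SLE_\kappa$. The interiors of countably many such pieces cover $\eta\cap\h$.
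\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
Take $\eps$ so small that $D(\eps)>\max(\sigma,d')$ and $2\eps\chi/\lambda<\kappa/2$. Then $\eta_\eps$ hits $\R_+$. Consider the component between $\R_+$ and an excursion of $\eta_\eps$ from $\R_+$. In it, $\eta_0$ is an $\SLE_\kappa(\rho^L;\rho^R)$ with $\rho^L=\eps\chi/\lambda-2<\kappa/2-2$ \cite[Proposition~7.4]{IG1}. It hits the excursion arbitrarily near its starting point, so $\eta_0\cap\eta_\eps\cap\h\ne\emptyset$. By (I5), this set has dimension $D(\eps)$.

By Lemma~\ref{lem:irregular}, removing the points which are irregular for either curve does not change the dimension. So for some $m$ there is a compact set $E\subseteq\eta_0\cap\eta_\eps\cap\h$, of dimension greater than $\sigma$, whose points are $m$-regular for both curves. Frostman's lemma gives a $\sigma$-Frostman probability measure $\mu$ on $E$.

Let $J$ be an arc of either curve of duration less than $1/m$. By \eqref{eq:regular}, $E\cap J$ lies in a closed ball of radius $(m\operatorname{chord}(J))^{1/\sigma}$. Hence $\mu(J)\le Cm\operatorname{chord}(J)$.
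\end{proof}

\subsection{Reaching the contact points}
\begin{lemma}\label{lem:access}
Let $\Gamma$ be a simple curve in $\C$ which tends to $\infty$ at both ends, and let $U$ be a component of $\C\setminus\Gamma$. Let $\mu$ satisfy the chord condition on $\Gamma$, and let $W$ be an open neighborhood of its support. Then there is a diffuse path in $W$ whose starting point has law $\mu$ and which lies in $U$ afterwards. Its endpoint has a bounded density and takes values in a compact subset of $U\cap W$.
\end{lemma}
\begin{proof}
Let $\psi\colon\h\to U$ be conformal with $\psi(\infty)=\infty$. It extends to a homeomorphism of the closures. Let $\nu$ be the pullback of $\mu$ to $\R$, and let $w=x+iy$ range over a bounded subset of $\h$.

Seen from $w$, the intervals $[x-2y,x-y]$ and $[x+y,x+2y]$ have harmonic measure bounded below. By the Beurling estimate and Koebe's theorem, they contain points $\xi_-$ and $\xi_+$ with $|\psi(\xi_\pm)-\psi(w)|\le Cy|\psi'(w)|$. The chord condition for $\psi([\xi_-,\xi_+])$ gives
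\begin{equation}\label{eq:shadow}
\nu([x-y,x+y])\le Cy|\psi'(w)|.
\end{equation}

Fix a small $y_0$. Let $\xi$ have law $\nu$, let $u$ be uniform in $[-1,1]$, and let $v$ be uniform in $[y_0/2,y_0]$, all independent. Put $\gamma(y)=\psi(\xi+(u+i)y)$ for $0\le y\le v$. This path lies in $W$ if $y_0$ is small, and its endpoint is as required. The variable $\xi+uy$ has density $\nu([x-y,x+y])/(2y)$ at $x$. Therefore \eqref{eq:shadow} gives
\[ \E\int_\gamma g\le C\int_\h g(\psi(w))|\psi'(w)|^2\,dx\,dy=C\int_Ug.\qedhere \]
\end{proof}

\section{Annulus events}\label{sec:annuli}

\subsection{Overview}
Fix $\sigma\in(1,d)$. Fix also a countable subgroup $\Theta\subseteq\R$ which contains $\Q$, $\Theta_0$, and the angles of the family in Theorem~\ref{thm:rem}. For $w\in\Q^2\cap A(0;1,4)$ and $\theta\in\Theta\cap(0,\eps)$, take the part of $\eta_w^\theta$ after its first exit from $B(w,1/4)$ and before its first exit from $A(0;1,4)$. Let $X_\eps$ be the closure of the union of these parts. It is determined by the field in $A(0;1,4)$ modulo $2\pi\chi$.

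\begin{proposition}\label{prop:annulus}
Let $h$ be a whole-plane GFF modulo $2\pi\chi$. For each $p>0$ there are $\eps>0$ and $M<\infty$ such that $B(0,1)$ is $(\sigma,M)$-good for $X_\eps$ with probability at least $1-p$.
\end{proposition}

We first show that $X_\eps$ is contained in finitely many thin chains. We then build a loop which crosses these chains only at points given by Proposition~\ref{prop:contact}. Until Section~\ref{subsec:scales}, $h$ is the whole-plane field.

\subsection{Continuity in the angle}
\begin{lemma}\label{lem:cont}
There is a deterministic sequence $\eps_n\downarrow0$ such that a.s., for all $z,z'\in\Q^2$, $\omega\in\{0,\pi\}$ and $j\in\{-1,1,2\}$, the following hold.
\begin{enumerate}[(a)]
\item $\eta_z^{\omega+j\eps_n}\to\eta_z^\omega$ uniformly in the spherical metric.
\item The time at which $\eta_z^{\omega+j\eps_n}$ merges with $\eta_{z'}^{\omega+j\eps_n}$ converges to the corresponding time for the angle $\omega$.
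\item The largest spherical diameter of a bead of $K_z[\omega-\eps_n,\omega+2\eps_n]$ tends to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be a measurable function of $h=h^\circ+U$ with values in a separable metric space. Translation is continuous in measure on measurable functions on the circle. Conditioning on $h^\circ$, we see that $\Phi(h+\theta\chi)\to\Phi(h)$ in probability as $\theta\to0$. So (a) and (b) hold in probability as $\eps\to0$. By (I4), so does (c). Take a diagonal subsequence.
\end{proof}

We now work on this event and write $\eps=\eps_n$. The phrase ``for large $n$'' allows a random threshold. We call $K_z[\omega-\eps,\omega+2\eps]$ the \emph{wide} chain and $K_z[\omega,\omega+\eps]$ the \emph{narrow} chain.

Each narrow bead lies in a wide bead. Each point of the lifted wide chain is a pinch point, or lies in the closure of a bead, and all pinch points lie on $\wt\eta_z^\omega$. Both chains therefore shrink to $\eta_z^\omega$ as $n\to\infty$. By (I2), every arc of $\eta_z^\omega$ meets the closure of a wide bead.

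\subsection{Gates}
Let $Z\subseteq\Q^2$ be finite, let $\omega\in\{0,\pi\}$, and put $T=\bigcup_{z\in Z}\eta_z^\omega$. Identify the parameter intervals of these curves after they merge. This gives an abstract tree with a proper continuous map $\iota$ onto $T$. Its \emph{vertices} are the starting and merging points.

A \emph{gate} is an orientation-preserving homeomorphism $\Psi$ from $[-2,2]^2$ onto a set $Q^+\subseteq\C$ with the following property. The set $\iota^{-1}(Q^+)$ is an interval containing no vertex, and $\iota$ maps it bijectively onto $\Psi([-2,2]\times\{0\})$, from left to right. We write $Q=\Psi([-1,1]^2)$ and call $\Psi(0,0)$ the center.

\begin{lemma}\label{lem:gates}
There is a closed, totally disconnected set $\Sigma\subseteq T$ such that each point of $T\setminus\Sigma$ is the center of arbitrarily small gates.
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of the images of the vertices and the points with more than one preimage. By (I1), $\iota$ is locally injective away from the vertices, so $\Sigma$ is closed. Apart from finitely many points, $\Sigma$ is a countable union of sets $\iota(J)\cap\iota(J')$, where $J,J'$ are disjoint compact intervals on which $\iota$ is injective. By (I2), each of these is a compact subset of an arc and contains no arc. A countable union of compact totally disconnected sets is totally disconnected.

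Near a point of $T\setminus\Sigma$, the set $T$ is a single simple arc. Straighten this arc by the Schoenflies theorem and take a small square around the point.
\end{proof}

\begin{lemma}\label{lem:local}
Fix a gate, and let $Z'$ be the set of $z\in Z$ for which $\eta_z^\omega$ passes through it. For large $n$, the following hold for both the wide and the narrow chains.
\begin{enumerate}[(a)]
\item The chain of each $z\in Z\setminus Z'$ misses $Q^+$.
\item For $z\in Z'$, the lifted chain meets only one lift of $Q^+$.
\item The beads which meet $Q$ lie in $Q^+$. These beads, and the intersection of the chain with $Q$, are the same for all $z\in Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the chains shrink to $\eta_z^\omega$. The curve $\wt\eta_z^\omega$ meets only one lift of $Q^+$. Every point of the lifted chain above $Q^+$ is within $o(1)$ of this curve, by Lemma~\ref{lem:cont}(c). This proves (b).

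For $z\in Z'$, the curve $\eta_z^\omega$ visits $Q^+$ only strictly after it has merged with the flow lines from the other points of $Z'$. By Lemma~\ref{lem:cont}(a) and (b), the same holds for the two flow lines which bound the chain. So their parts in $Q^+$ do not depend on $z\in Z'$. By (b), the pinch points in $Q^+$ are exactly the common points of these two parts. The beads meeting $Q$ are small, so they lie in $Q^+$ and are enclosed by these parts between consecutive common points. This proves (c).
\end{proof}

\subsection{Trapping the flow lines}
\begin{lemma}\label{lem:trap}
Almost surely there is a finite set $Z\subseteq\Q^2$ such that $X_\eps\subseteq\bigcup_{z\in Z}K_z[0,\eps]$ for large $n$.
\end{lemma}
\begin{proof}
\step{Step 1. Choice of $Z$.} Consider the space-filling curve of angle $0$. Choose $z_1,\dots,z_m\in\Q^2$, visited in this order, such that each $C^0(z_k,z_{k+1})$ has diameter less than $1/10$. We require that $z_1$ is visited before the first visit to $\overline B(0,4)$, and $z_m$ after the last. Let $Z=\{z_1,\dots,z_m\}$.

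For $\theta\in\Theta\cap(0,\eps)$, the curve of angle $\theta$ visits before $z_1$ the set
\[ K_{z_1}[\theta+\pi,\theta+2\pi]\subseteq K_{z_1}[\pi,2\pi]\cup K_{z_1}[0,\eps]. \]
The right side misses $\overline B(0,4)$ for large $n$. Likewise, the set visited after $z_m$ lies in $K_{z_m}[0,\pi]\cup K_{z_m}[\pi,\pi+\eps]$ and misses this ball. So each $w\in\Q^2\cap B(0,4)$ is visited between $z_k$ and $z_{k+1}$ for some $k$, in one order or the other.

\step{Step 2. The sets $C^\theta(z_k,z_{k+1})$ are small for all $\theta$ at once.} Fix $z=z_k$, $z'=z_{k+1}$ and $\omega\in\{0,\pi\}$. Take a gate for $\eta_z^\omega\cup\eta_{z'}^\omega$ on the common tail. By Lemma~\ref{lem:gates}, we can place it so soon after the merging point that both curves, stopped on leaving $Q^+$, stay within $1/20$ of $C^0(z,z')$.

By Lemma~\ref{lem:local}, for large $n$ the wide chains of $z$ and $z'$ have a common bead $P\subseteq Q^+$. By (I1), for every $\theta\in\Theta\cap(0,\eps)$ the curves $\eta_z^{\omega+\theta}$ and $\eta_{z'}^{\omega+\theta}$ agree in $P$. By (I2), they have merged by the time they finish crossing $P$. Until then, they stay in the parts of their wide chains up to and including $P$. By Lemma~\ref{lem:cont}, these parts lie within $o(1)$ of the two stopped curves of angle $\omega$, and this error does not depend on $\theta$.

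Hence all four boundary arcs of $C^\theta(z,z')$ lie within $1/20+o(1)$ of $C^0(z,z')$. For large $n$, every $C^\theta(z_k,z_{k+1})$ with $\theta\in\Theta\cap(0,\eps)$ therefore has diameter less than $1/4$.

\step{Step 3. Conclusion.} Let $w$, $\theta$ and $k$ be as in Step 1. By (I3), $\eta_w^\theta$ merges with $\eta_{z_k}^\theta$ before leaving $C^\theta(z_k,w)\subseteq C^\theta(z_k,z_{k+1})$. By Step 2, this happens before it leaves $B(w,1/4)$. Afterwards it lies in the closed set $K_{z_k}[0,\eps]$.
\end{proof}

\subsection{Constructing the loop}
Take $Z$ from Lemma~\ref{lem:trap}, and put $T=\bigcup_{z\in Z}\eta_z^0$ and $Y_\eps=\bigcup_{z\in Z}K_z[0,\eps]$.

\begin{lemma}\label{lem:cross}
Fix a gate for $T$. For large $n$, let $V^\pm$ be the component of $\operatorname{int}Q\setminus Y_\eps$ which contains $\Psi(0,\pm1/2)$. There is a diffuse path in $\operatorname{int}Q$ from $V^-$ to $V^+$ which meets $Y_\eps$ only once, at a point with a $\sigma$-Frostman law. Its endpoints have bounded densities and take values in compact subsets of $V^-$ and $V^+$.
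\end{lemma}
\begin{proof}
\step{Step 1. Setup.} Choose $z\in Z$ such that $\eta_z^0$ passes through the gate. By Lemma~\ref{lem:local}, we may identify $Q$ with one lift, in such a way that $Y_\eps\cap Q=\wt K_z[0,\eps]\cap Q$. The identification is bi-Lipschitz. Let $U^-$ be the domain to the right of $\wt\eta_z^0$, and let $U^+$ be the domain to the left of $\wt\eta_z^\eps$. Both are disjoint from $\wt K_z[0,\eps]$. Put $W=\Psi((-1/2,1/2)\times(-1,1))$.

\step{Step 2. $U^\pm\cap W\subseteq V^\pm$ for large $n$.} The set $U^-\cap\operatorname{int}Q$ is the lower half of $\operatorname{int}Q$, so the inclusion for $U^-$ is clear.

For $U^+$, let $t_0$ be the time at which $\eta_z^0$ visits the center. Let $J$ be the maximal open interval around $t_0$ on which $\eta_z^\eps$ stays in $\operatorname{int}Q$. By uniform convergence, for large $n$ the curve $\eta_z^\eps$ misses $W$ outside $J$. Consider the closed subsets of the sphere
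\[ A_1=\wt\eta_z^\eps\cup\{\infty\},\qquad A_2=(\widehat\C\setminus\operatorname{int}Q)\cup\wt\eta_z^\eps(\R\setminus J). \]
Their intersection is $\wt\eta_z^\eps(\R\setminus J)\cup\{\infty\}$, which is connected. Two points of $U^+\cap W$ are separated by neither $A_1$ nor $A_2$. By Janiszewski's theorem, they are joined by a path avoiding $A_1\cup A_2$, hence by a path in $U^+\cap\operatorname{int}Q$. Since $\Psi(0,1/2)\in U^+\cap W$ for large $n$, the inclusion follows.

\step{Step 3. The path.} For large $n$, some wide bead of $z$ has its closure in $W$. By (I1), Proposition~\ref{prop:contact} applies in every wide bead. It gives a $\sigma$-Frostman measure $\mu$ on $\wt\eta_z^0\cap\wt\eta_z^\eps\cap W$ which satisfies the chord condition on both curves. Apply Lemma~\ref{lem:access} to $(\wt\eta_z^0,U^-)$ and to $(\wt\eta_z^\eps,U^+)$, with the same starting point of law $\mu$. Concatenate the reversal of the first path with the second.
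\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
A closed totally disconnected set does not separate any planar domain. So $A(0;2,3)\setminus\Sigma$ contains a continuous loop which winds once around $0$. Subdivide it into pieces lying in open sets $O_1,\dots,O_q\subseteq A(0;2,3)$. We can arrange that each $O_i$ is either a disc whose closure misses $T$, or the set $\operatorname{int}Q$ of a gate.

Take a disc in $O_{i-1}\cap O_i$ around the $i$-th subdivision point, with indices modulo $q$. Inside it choose a closed disc $D_i$ which misses $T$. Let $y_i$ be uniform in $D_i$.

Now let $n$ be large. If $O_i$ is a disc, then it misses $Y_\eps$, and Lemma~\ref{lem:join} joins $y_i$ to $y_{i+1}$ in $O_i$. If $O_i$ comes from a gate, then each of $D_i,D_{i+1}$ is joined to one of the points $\Psi(0,\pm1/2)$ by a fixed compact connected subset of $O_i\setminus T$. These sets miss $Y_\eps$ for large $n$, so each of the two discs lies in $V^-$ or $V^+$. We join $y_i$ to $y_{i+1}$ in $O_i$ by Lemma~\ref{lem:join}, inserting the path of Lemma~\ref{lem:cross} if they are on different sides.

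Each $O_i$ is simply connected, so the resulting random loop winds once around $0$. It is diffuse. It meets $Y_\eps\supseteq X_\eps$ at most $q$ times, at points with $\sigma$-Frostman laws. Thus a.s., for large $n$, there is a finite $M$ for which $B(0,1)$ is $(\sigma,M)$-good for $X_{\eps_n}$. Choose a deterministic $n$, and then a deterministic $M$, for which this has probability at least $1-p$.
\end{proof}

\subsection{Good balls at many scales}\label{subsec:scales}
We return to the GFF $h$ on $\h$.

\begin{proposition}\label{prop:window}
For each $\sigma\in(1,d)$ there is $\eps(\sigma)>0$ with the following property. Fix $\phi\in\Q$ and a countable family of flow lines started from $\R$, with angles in $\Theta\cap(\phi,\phi+\eps(\sigma))$. Then a.s.\ the closure $X$ of this family in $\h$ is crossable away from every $S$ with $\mathcal H^\sigma(S)=0$.
\end{proposition}
\begin{proof}
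Replacing $h$ by $h+\phi\chi$, we may assume that $\phi=0$. For $z\in\Q^2$ and rational $r$ with $B(z,8r)\subseteq\h$, let $X_\eps(z,r)$ be the analog of $X_\eps$ in $A(z;r,4r)$. Let $E(z,r)$ be the event that $B(z,r)$ is $(\sigma,M)$-good for $X_\eps(z,r)$.

\step{Step 1. $X\cap A(z;2r,3r)\subseteq X_\eps(z,r)$.} Suppose that a flow line $\eta$ of the family, of angle $\theta$, visits $x\in A(z;2r,3r)$. Let $t$ be the last earlier time at which it is at distance $3r/4$ from $x$. Apply Lemma~\ref{lem:cover} at $t$, with $\delta$ small. This gives $w\in\Q^2$ with $|w-x|\ge5r/8$ such that $\eta_w^\theta$ travels to $x$ inside $\overline B(x,7r/8)\subseteq A(z;r,4r)$. So $x\in X_\eps(z,r)$. Now take closures.

\step{Step 2. Most scales are flat.} Fix a compact $K\subseteq\h$. Let $\mathcal G_N$ be the set of points of $(r_{2N}/4)\Z^2$ within $r_{2N}$ of $K$. It has $O(8^{4N})=O(e^{9N})$ elements. Apply \eqref{eq:flat} with $J=6N$, $u=2$ and $v=0.99$. By the Borel--Cantelli lemma and local absolute continuity, there is a universal $L$ for which the following holds a.s.\ for all large $N$. For every $z\in\mathcal G_N$, the ball $B(z,8r_k)$ is $L$-flat for all but at most $N/10$ values of $k\in(N,2N]$.

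\step{Step 3. Most flat scales are good.} Choose $q>0$ with $2q^{2/5}\le e^{-10}$. Condition on the field outside $B(z,8r)$, and suppose that this ball is $L$-flat. After subtracting a multiple of $2\pi\chi$, the harmonic part of the field is bounded by $L+2\pi\chi$ on $B(z,15r/2)$. So on $B(z,4r)$ it agrees with a function compactly supported in $B(z,8r)$ whose Dirichlet energy is bounded in terms of $L$ and $\chi$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[ \p[E(z,r)^c\mid h\text{ outside }B(z,8r)]\le Cp_0^{1/2}. \]
Here $p_0$ is the probability of $E(0,1)^c$ for a zero-boundary GFF on $B(0,8)$. By Proposition~\ref{prop:annulus} and absolute continuity, we can choose $\eps=\eps(\sigma)$ and $M$ so that $Cp_0^{1/2}\le q$.

The event $E(z,r_k)$ is determined by the field outside $B(z,r_k)=B(z,8r_{k+1})$, so we can condition successively from the outside in. Consider the number of $k\in(N,2N]$ for which $B(z,8r_k)$ is $L$-flat and $E(z,r_k)$ fails. It is at least $2N/5$ with probability at most $2^Nq^{2N/5}\le e^{-10N}$.

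By the Borel--Cantelli lemma and Step 2, a.s.\ for all large $N$ and all $z\in\mathcal G_N$, the event $E(z,r_k)$ holds for at least $N/2$ values of $k\in(N,2N]$. By Step 1, these balls are good for $X$. Every point of $K$ is within $r_{2N}/4$ of $\mathcal G_N$, so Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Completing the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:rem}]
The fan is a special case of the second statement, so let $X$ be the closure of a family as in that statement. By Proposition~\ref{prop:window}, $X\cap\h$ is a finite union of crossable sets $X_1,\dots,X_m$. In particular, $X$ has zero area.

Let $f$ be continuous on $O$ and lie in $W^{1,p}(O\setminus X)$. The question is local, so we may assume that $O$ is bounded, and then $f\in W^{1,1}(O\setminus X)$. Apply Proposition~\ref{prop:sobolev} to $X_1$ in the open set $(O\cap\h)\setminus(X_2\cup\dots\cup X_m)$. Apply it next to $X_2$ in $(O\cap\h)\setminus(X_3\cup\dots\cup X_m)$, and so on. This gives $f\in W^{1,1}(O\setminus\R)$. Since $f$ is continuous, it is absolutely continuous on almost every horizontal and vertical line in $O$. So $f\in W^{1,1}(O)$. Its gradient agrees a.e.\ with the gradient off $X$, so $f\in W^{1,p}(O)$.

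Finally, let $f$ be a homeomorphism of $\C$ which is conformal off $X$. For each disc $O$, the integral $\int_{O\setminus X}|f'|^2$ is at most the area of $f(O)$. Hence $f\in W^{1,2}_{\rm loc}(\C)$ and $\bar\partial f=0$ a.e. By Weyl's lemma, $f$ is conformal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Detours for one interval of angles could cross the flow lines of a neighboring interval infinitely often. We avoid this by first steering the path away from the points where many angles meet.

\step{Step 1. Subdividing the fan.} It is enough to fix a rational $\sigma\in(1,d)$ and treat all $S$ with $\mathcal H^\sigma(S)=0$. Choose $\theta_1=\phi_0<\phi_1<\dots<\phi_m=\theta_2$ with $m\ge3$ and $\phi_1,\dots,\phi_{m-1}\in\Theta_0$. We take the gaps smaller than both $\eps(\sigma)/3$ and $\pi\kappa/(4-\kappa)$.

For $1\le j\le m-1$, let $\fan_j$ be the closure in $\h$ of the flow lines with angles in $\Theta_0\cap[\phi_{j-1},\phi_{j+1}]$. By Proposition~\ref{prop:window}, each $\fan_j$ is crossable away from $S$. In particular, $\fan$ has zero area.

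Let $O_j$ be the open set of points strictly to the left of $\eta_{\phi_{j-1}}$ and strictly to the right of $\eta_{\phi_{j+1}}$. We omit the first condition if $j=1$ and the second if $j=m-1$. Put
\[ S_j=\eta_{\phi_j}\cap\eta_{\phi_{j+1}}\cap\h,\qquad1\le j\le m-2. \]
Flow lines from $0$ are monotone in the angle \cite[Theorem~1.5]{IG1}. It follows that $\fan\cap O_j\subseteq\fan_j$, and that the sets $O_j$ cover $\h\setminus\bigcup_iS_i$.

By (I5), there is a deterministic $\sigma'\in(1,d)$ with $\dim_HS_j<\sigma'$ for all $j$. Apply Proposition~\ref{prop:window} with $\sigma'$ to the single flow line $\eta_{\phi_j}$. It shows that $\eta_{\phi_j}\cap\h$ is crossable away from $S_j$.

\step{Step 2. The exceptional weight.} Given $g$, let $w_0$ be the sum of $g$, of $\infty\cdot\mathbf 1_\fan$, and of exceptional weights for all the pairs $(\fan_j,g)$. For $1\le j\le m-2$, let $w_j$ be the sum of $w_{j-1}$ and an exceptional weight for $(\eta_{\phi_j}\cap\h,w_{j-1})$ away from $S_j$. Put $g_0=w_{m-2}$.

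\step{Step 3. The detours.} Let $\gamma$ have endpoints off $\fan$ and satisfy $\int_\gamma g_0<\infty$. For $j=m-2,\dots,1$ in turn, replace the current path by a $(w_{j-1},\delta_j)$-detour which misses $S_j$. The new path has finite $w_{j-1}$-integral, so the next step is possible. Each $S_i$ is closed in $\h$. We can therefore take $\delta_j$ so small that the sets avoided earlier are still avoided.

We obtain a path in $\bigcup_jO_j$ with finite $w_0$-integral. It spends no length in $\fan$. So we can cut it, at points off $\fan$, into finitely many pieces which each lie in some $O_j$. For each piece take a detour, with weight $g$, which stays in $O_j$, meets $\fan_j$ at finitely many times, and avoids $\fan_j\cap S$. If the tolerances in all these steps add up to less than $\delta$, the result is the required $(g,\delta)$-detour of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
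Take a path $\gamma$ in $O$ from $x$ to $y$ whose length exceeds the inner distance by less than $\delta/3$. Let $g$ be the indicator of a bounded neighborhood of $\gamma$, and let $g_0$ be given by Theorem~\ref{thm:main}. By Fubini's theorem, $\int_{\gamma+v}g_0<\infty$ for almost every small $v\in\C$. Choose such a $v$ with $|v|<\delta/6$, so small that $\gamma+v$ lies in $O$ and in this neighborhood, and that the segments $[x,x+v]$ and $[y,y+v]$ lie in $O\setminus\fan$. Attach these two segments to a detour of $\gamma+v$ with sufficiently small tolerance. This is the required path.

For the last assertion, let $S$ be the union of the sets $\partial U\cap\partial V$ of dimension less than $s$. There are countably many pairs $U,V$, so $\dim_HS\le s<d$. Join points of any two components by a path as above. It visits finitely many components. Consecutive distinct ones share a boundary point outside $S$, so their common boundary has dimension at least $s$.
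\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} T.~Alberts and M.~Kozdron. Intersection probabilities for a chordal SLE path and a semicircle. \emph{Electron. Commun. Probab.} 13, 2008.
\bibitem{Bef} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36, 2008.
\bibitem{DKM} C.~Doherty, K.~Kavvadias, and J.~Miller. Connectivity of the adjacency graph of complementary components of the SLE fan. arXiv:2411.13133.
\bibitem{DM} C.~Doherty and J.~Miller. On the Sobolev removability of the graph of one-dimensional Brownian motion. \emph{Ann. Probab.} 54, 2026.
\bibitem{DMS} B.~Duplantier, J.~Miller, and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.
\bibitem{FL} L.~Field and G.~Lawler. Escape probability and transience for SLE. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{FT} P.~Friz and H.~Tran. On the regularity of SLE trace. \emph{Forum Math. Sigma} 5, 2017.
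\bibitem{Fug} B.~Fuglede. Extremal length and functional completion. \emph{Acta Math.} 98, 1957.
\bibitem{GP} E.~Gwynne and J.~Pfeffer. Connectivity properties of the adjacency graph of $\SLE_\kappa$ bubbles for $\kappa\in(4,8)$. \emph{Ann. Probab.} 48, 2020.
\bibitem{JS} P.~Jones and S.~Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. \emph{Ark. Mat.} 38, 2000.
\bibitem{KMS1} K.~Kavvadias, J.~Miller, and L.~Schoug. Conformal removability of $\SLE_4$. arXiv:2209.10532.
\bibitem{KMS2} K.~Kavvadias, J.~Miller, and L.~Schoug. Conformal removability of non-simple Schramm--Loewner evolutions. arXiv:2302.10857.
\bibitem{LS} G.~Leobacher and A.~Steinicke. Exception sets of intrinsic and piecewise Lipschitz functions. \emph{J. Geom. Anal.} 32, 2022.
\bibitem{Liu} H.~Liu. Conformal non-removability of the Brownian graph. arXiv:2610.00798.
\bibitem{LZ} H.~Liu and Z.~Zhuang. Schramm--Loewner evolution contains a topological Sierpi\'nski carpet when $\kappa$ is close to $8$. arXiv:2506.09609.
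\bibitem{Mil} J.~Miller. Dimension of the SLE light cone, the SLE fan, and $\SLE_\kappa(\rho)$ for $\kappa\in(0,4)$ and $\rho\in[\frac\kappa2-4,-2)$. \emph{Comm. Math. Phys.} 360, 2018.
\bibitem{MQ} J.~Miller and W.~Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177, 2020.
\bibitem{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem{MW} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields} 167, 2017.
\bibitem{N1} D.~Ntalampekos. A removability theorem for Sobolev functions and detour sets. arXiv:1706.07687.
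\bibitem{N2} D.~Ntalampekos. Non-removability of the Sierpi\'nski gasket. \emph{Invent. Math.} 216, 2019.
\bibitem{N3} D.~Ntalampekos. CNED sets: countably negligible for extremal distances. arXiv:2303.13187.
\bibitem{N4} D.~Ntalampekos. CNED sets and Sobolev removability. arXiv:2612.05424.
\bibitem{Pom} C.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.
\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.
\end{thebibliography}
\end{document}
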